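\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{A Wronskian proof of the Crampin--Mestdag theorem\\ on invariant Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crampin and Mestdag proved that a solution of the reduced Helmholtz conditions on a Lie algebra $\g$ determines classes in $H^1(\g)$ and $H^2(\g)$, and that these are the only obstructions to an Euler--Poincar\'e Lagrangian. We give a short, self-contained proof. The two cocycle conditions, which take up most of the original proof, follow from differentiating one Wronskian. The same step proves that the Helmholtz conditions are necessary, so no Lie group or tangent bundle geometry is needed.
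\end{abstract}

\section{The theorem}

Let $\g$ be a finite-dimensional real Lie algebra and $\gamma:\g\to\g$ a vector field. All maps are smooth. We write $w$ for the variable point of $\g$ and $\partial_x$ for the derivative in the direction $x\in\g$. A dot denotes the time derivative along solutions of $\dot w=\gamma(w)$.

For a function $l$ on $\g$, with differential $p$ and Hessian $k$, put
\begin{equation}\label{V}
V(y)=k(\gamma,y)-p([w,y]),\qquad y\in\g.
\end{equation}
Since $\dot p=k(\gamma,\cdot)$, the condition $V=0$ is the Euler--Poincar\'e equation $\dot p=\ad_w^*p$. We call $l$ a \emph{Lagrangian for $\gamma$} if $k$ is nondegenerate and $V=0$ everywhere.

Let $Ax=[w,x]$ and $Jx=\partial_x\gamma$, and define
\[
\lambda=\tfrac12(A-J),\qquad \psi=\tfrac12(A+J),\qquad
\phi=\dot\psi+\lambda\psi-\psi A .
\]
These are the matrices $\lambda,\psi,\phi$ of \cite[\S5]{CM}.\footnote{Since $\lambda=A-\psi$, we have
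$\phi=\dot\psi+A\psi-\psi A-\psi^2
=\frac12\dot J+\frac12\ad_\gamma-\frac14J^2-\frac34JA+\frac14AJ-\frac14A^2$.
These are the two index formulas for $\phi$ printed there.}
A \emph{multiplier} for $\gamma$ is a field $k$ of nondegenerate symmetric bilinear forms on $\g$ that satisfies, for all $x,y,z\in\g$, the \emph{reduced Helmholtz conditions}
\begin{align}
(\partial_zk)(x,y)&=(\partial_xk)(z,y),\tag{H1}\\
\dot k(x,y)&=k(\lambda x,y)+k(x,\lambda y),\tag{H2}\\
k(\phi x,y)&=k(x,\phi y).\tag{H3}
\end{align}

A linear form $\nu$ on $\g$ is a \emph{cocycle} if $\nu([x,y])=0$ for all $x,y$. These forms make up $H^1(\g)$. A skew bilinear form $\mu$ is a \emph{cocycle} if
\[
\mu(w,[x,y])+\mu(x,[y,w])+\mu(y,[w,x])=0
\]
for all $w,x,y$. The space $H^2(\g)$ consists of these forms modulo the \emph{coboundaries} $\theta([\cdot,\cdot])$, $\theta\in\g^*$.

\begin{theorem}[Crampin--Mestdag {\cite[Theorem 4]{CM}}]
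A multiplier $k$ for $\gamma$ determines a class in $H^1(\g)$ and a class in $H^2(\g)$. Both vanish if and only if $k$ is the Hessian of a Lagrangian for $\gamma$. Moreover, the Hessian of every Lagrangian for $\gamma$ is a multiplier. Hence $\gamma$ has a Lagrangian if and only if it has a multiplier whose two classes vanish.
\end{theorem}

\subsection*{Previous work}

Cohomological obstructions to invariant Lagrangians appear in Marmo--Morandi \cite{MM} and Anderson--Pohjanpelto \cite{AP}. Crampin and Mestdag give two routes to them. One works on the tangent bundle $TG$ of a Lie group and invokes the classical theorem that the Helmholtz conditions are sufficient \cite[Theorems 1--3]{CM}. The other is their direct proof of the theorem above \cite[\S6]{CM}.

Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego \cite{BFM} extend the inverse problem to Lie algebroids. Their conditions are imposed on a Legendre map, and on a Lie algebra they already require $V$ to be constant, so the vanishing of the $H^2$ class is built in. Mestdag and Yasaka \cite{MY} give a time-dependent version of the cohomological condition.

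The direct proof in \cite{CM} is the simplest earlier proof that I know. Most of it is an index calculation that establishes the cocycle conditions. It expands the skew part of $k\phi$, introduces an auxiliary tensor $\chi$, and substitutes (H2) to get a differential equation for $\chi$; the cancellations at this point are left to the reader. It then expands that equation in structure constants. That the Hessian of a Lagrangian is a multiplier is obtained separately, by lifting to $TG$ and reducing the classical Helmholtz conditions \cite[\S\S2, 4, 5]{CM}.

\subsection*{What is new}

The new idea is to evaluate on \emph{moving} vectors, the solutions of $\dot x=[x,w]$, in place of a fixed basis. On these vectors $\chi$ is a Wronskian, and the bracket of two of them is again one of them. The index calculation is then replaced by the product rule, with one pair of terms to cancel. This is Step~2 below.

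Step~1 and the final adjustment of $l$ by a linear function follow \cite{CM}. They are proved here in full. Both steps are equivalences, so the separate argument on $TG$ disappears as well. Apart from calculus, we use only the Poincar\'e lemma on a vector space and local existence for ordinary differential equations.

\section{The proof}

\begin{proposition}
Let $l$ be any function on $\g$. Its Hessian $k$ satisfies \textup{(H2)} and \textup{(H3)} if and only if
\begin{equation}\label{affine}
V(y)=\nu(y)+\mu(w,y)
\end{equation}
for some cocycles $\nu$ and $\mu$ that do not depend on $w$.
\end{proposition}

\begin{proof}
\emph{Step 1: \textup{(H2)} holds if and only if \eqref{affine} holds with $\nu,\mu$ constant and $\mu$ skew.}

Differentiate \eqref{V}, using $(\partial_xk)(\gamma,y)=\dot k(x,y)$, $J=\psi-\lambda$ and $A=\psi+\lambda$:
\[
\partial_xV(y)=\bigl\{\dot k(x,y)-k(\lambda x,y)-k(x,\lambda y)\bigr\}
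+\bigl\{k(\psi x,y)-k(x,\psi y)-p([x,y])\bigr\}.
\]
The first brace is symmetric in $x,y$ and the second is skew. So (H2) says exactly that $\partial_xV(y)$ is skew. In that case $\partial_z\partial_xV(y)$ is symmetric in $z,x$ and skew in $x,y$. A cyclic shift of its three arguments therefore changes its sign, and three shifts show that it is zero. Thus $V$ is affine in $w$ with skew linear part, which proves the claim. The second brace then equals $\mu(x,y)$, that is,
\begin{equation}\label{W}
k(\psi x,y)-k(x,\psi y)=p([x,y])+\mu(x,y).
\end{equation}

\emph{Step 2: given \textup{(H2)}, condition \textup{(H3)} holds if and only if $\nu$ and $\mu$ are cocycles.}

Let $w,x,y$ move for a short time, from arbitrary initial values, according to
\[
\dot w=\gamma(w),\qquad \dot x=[x,w],\qquad \dot y=[y,w].
\]
We differentiate both sides of \eqref{W} in $t$.

For the left side, put $\nabla u=\dot u+\lambda u$ for any curve $u$ in $\g$. Then (H2) is the product rule $\frac{d}{dt}k(u,v)=k(\nabla u,v)+k(u,\nabla v)$. Since $\dot x=-Ax$, we have
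\[
\nabla x=(\lambda-A)x=-\psi x,\qquad
\nabla(\psi x)=(\dot\psi-\psi A+\lambda\psi)x=\phi x,
\]
and likewise for $y$. So the left side is the Wronskian $k(x,\nabla y)-k(\nabla x,y)$. In its derivative the two terms $k(\nabla x,\nabla y)$ cancel, leaving $k(\phi x,y)-k(x,\phi y)$.

For the right side, the Jacobi identity shows that $z=[x,y]$ also satisfies $\dot z=[z,w]$. Hence
\[
\tfrac{d}{dt}\,p(z)=k(\gamma,z)-p([w,z])=V(z)=\nu(z)+\mu(w,z).
\]
As $\mu$ is constant and skew, the derivative of \eqref{W} is therefore
\[
k(\phi x,y)-k(x,\phi y)
=\nu([x,y])+\bigl\{\mu(w,[x,y])+\mu(x,[y,w])+\mu(y,[w,x])\bigr\}.
\]
The initial values were arbitrary, so this holds for all $w,x,y\in\g$. On the right, the first term is independent of $w$ and the brace is linear in $w$. So (H3) holds if and only if both vanish identically. These are the two cocycle conditions.
\end{proof}

\begin{proof}[Proof of the Theorem]
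Let $k$ be a multiplier. By (H1) and the Poincar\'e lemma, $k_{ij}=\partial p_j/\partial w^i$ for some functions $p_j$. Since $k$ is symmetric, $p_j=\partial l/\partial w^j$ for some $l$. So $k$ is the Hessian of $l$, and the Proposition gives cocycles $\nu$ and $\mu$. By \eqref{affine}, they are the cocycles $\nu_i,\mu_{ij}$ of \cite{CM}.

The functions with Hessian $k$ are exactly $l+\theta+c$, with $\theta\in\g^*$ and $c\in\R$. By \eqref{V}, passing to such a function leaves $\nu$ unchanged and replaces $\mu$ by $\mu-\theta([\cdot,\cdot])$. So the classes $[\nu]\in H^1(\g)$ and $[\mu]\in H^2(\g)$ do not depend on the choice of $l$. Also, some choice has $V=0$ if and only if $\nu=0$ and $\mu$ is a coboundary.

Finally, let $l$ be a Lagrangian for $\gamma$. Its Hessian is nondegenerate and symmetric and satisfies (H1). It satisfies (H2) and (H3) by the Proposition with $\nu=0$ and $\mu=0$. So it is a multiplier whose classes vanish.
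\end{proof}

\section{Remarks}

Nothing in this section is used in the proof.

\paragraph{Origin of the moving vectors.}
Let $g(t)$ be a curve in a Lie group with $g^{-1}\dot g=w$. The solutions of $\dot x=[x,w]$ are $x=\Ad_{g^{-1}}\xi$ with $\xi$ constant. They are the generators of left translation, seen in the left-invariant frame. The equation $\nabla^2x+\phi x=0$ found in Step~2 expresses the classical fact that infinitesimal symmetries are Jacobi fields.

The other ingredients of Step~2 are also classical. The operator $\nabla$ is the dynamical covariant derivative of \cite{MCS,CM}. The constancy of the Wronskian reflects the reading of the Helmholtz conditions as self-adjointness \cite{S}. Identity \eqref{W} has the form of Souriau's relation for a non-equivariant momentum map \cite[Chapter 12]{MR}.

\paragraph{The classes depend on the multiplier.}
The statement in \cite{CM} leaves implicit that the Lagrangian is to have Hessian $k$. This is what is proved there, and the following example shows that it is the right reading.

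Let $\g=\R^4\oplus\R$ be the Heisenberg algebra with
\[
[(v,s),(u,r)]=(0,\omega(v,u)),\qquad
\omega(v,u)=v_1u_2-v_2u_1+v_3u_4-v_4u_3 .
\]
Take $\gamma(v,s)=((-v_2,v_1,-v_4,v_3),0)$ and $l=\exp(s+|v|^2/2)$. Then $\dot l=0$ and the Hessian of $l$ is positive definite. For $w=(v,s)$ and $y=(u,r)$ we have $p(y)=(v\cdot u+r)\,l$. Hence $\dot p(y)=\omega(v,u)\,l=p([w,y])$, and $l$ is a Lagrangian for $\gamma$.

The function $l+\frac12(v_1^2+v_2^2)$ also has a positive definite Hessian, and for it $V(y)=v_1u_2-v_2u_1$. This skew form in $w,y$ is a cocycle, because it vanishes when either argument is a bracket. It is not a coboundary, because the coboundaries are the multiples of $\omega$. By the Proposition, the same $\gamma$ thus has a second multiplier, whose class in $H^2(\g)$ is nonzero.

\end{document}
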